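\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\1}{\mathbf 1}

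\title[The exponent in Erd\H{o}s Problem 1061]
{The exact exponent in Erd\H{o}s Problem 1061 on the sum-of-divisors function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponent of growth of
\[
 S(x)=\#\{(a,b)\in\N^2:a+b\le x,\ \sigma(a)+\sigma(b)=\sigma(a+b)\}.
\]
Erd\H{o}s asked whether $S(x)\sim cx$, and Li showed that $S(x)/x$ exceeds
every fixed power of $\log x$.  We prove that
\[
 x^{2-o(1)}\le S(x)\ll\frac{x^2}{(\log x)^3}.
\]
The lower bound holds already for coprime squarefree solutions, and also for
Euler's function.  Its proof starts from smooth shifted primes, which a recent
theorem of Hughes supplies, and builds a large product set on which $\sigma$
is constant.  We solve a ternary linear equation in this set by the circle
method.  Nothing is known about the distribution of the set in residue classes,
so we vary the coefficients of the equation instead, using prime points on a
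split quadric.  The upper bound is part of an asymptotic formula whose constant
is a sum over triples $K_1+K_2=K_3$ of equal abundancy.
\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma(n)$ for the sum of the divisors of $n$, and let
\[
 S(x)=\#\{(a,b)\in\N^2:a+b\le x,\ \sigma(a)+\sigma(b)=\sigma(a+b)\}.
\]
Erd\H{o}s Problem 1061 \cite[Problem~B15]{Guy} asks how large $S(x)$ is, and
whether it grows linearly.  Li \cite{Li} answered the second question by
showing that $S(x)/(x(\log x)^R)\to\infty$ for every fixed $R$.  We show that
the true exponent is $2$, the largest possible.  Here and below $\log_j$ is the
$j$-fold iterated logarithm.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all large $x$,
\[
 x^{\,2-C\log_4x/\log_3x}\le S(x)\le C\frac{x^2}{(\log x)^3}.
\]
In particular $S(x)=x^{2-o(1)}$.  The lower bound remains true if only pairs
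with $ab(a+b)$ squarefree are counted, and in this form it also holds with
Euler's function $\varphi$ in place of $\sigma$.
\end{theorem}

The upper bound comes from a more precise statement.  Put $h(n)=\sigma(n)/n$,
and call a triple of positive integers \emph{friendly} if $h$ takes the same
value at its three entries.

\begin{theorem}[The coefficient of $x^2/(\log x)^3$]\label{thm:upper}
As $x\to\infty$,
\[
 S(x)=(\mathfrak c+o(1))\frac{x^2}{(\log x)^3},
\]
where
\[
 \mathfrak c=\sum\frac1{2g^2k_1k_2k_3}
 \prod_{\ell\mid k_1k_2k_3}\frac{\ell}{\ell-1}
 \prod_{\ell\nmid k_1k_2k_3}\Bigl(1-\frac1{(\ell-1)^2}\Bigr)<\infty.
\]
The products are over primes, and the sum is over all friendly triples
$(gk_1,gk_2,gk_3)$ with $(k_1,k_2)=1$ and $k_1+k_2=k_3$.
\end{theorem}

\begin{remark}[What is left open]\label{rem:open}
Every term of $\mathfrak c$ is positive, but we do not know whether the sum has
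any terms.  If there is a friendly triple with $K_1+K_2=K_3$, then
Theorem~\ref{thm:upper} is an asymptotic formula for $S(x)$.  Otherwise it says
that $S(x)=o(x^2/(\log x)^3)$.  So the order of the upper bound in
Theorem~\ref{thm:main} cannot be lowered without proving that no such triple
exists.
\end{remark}

For the lower bound we treat the two functions together.  Let
$(f,s)=(\sigma,1)$ or $(\varphi,-1)$, so that $f(p)=p+s$ at primes.  Suppose
that $f$ is constant on a set $\cA$, that
\begin{equation}
 f(u_1)+f(2u_2)=f(3u_3),\label{eq:coeff}
\end{equation}
and that every member of $\cA$ is coprime to $6u_1u_2u_3$.  Then each solution
of
\begin{equation}
 u_1A_1+2u_2A_2=3u_3A_3,\qquad A_1,A_2,A_3\in\cA,\label{eq:linear}
\end{equation}
gives a pair $(a,b)=(u_1A_1,2u_2A_2)$ with $f(a)+f(b)=f(a+b)$.  Our sets $\cA$
are far too sparse for any Roth-type theorem, but they factor at every scale.

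\begin{definition}\label{def:regular}
Put $\kappa=10^{-4}$ and let $j_0\ge1000$.  Let $(\cA_j)_{j\ge j_0}$ be
nonempty finite sets of squarefree integers greater than $1$.  Write
$N_j=\min\cA_j$ and $Y_j=N_{j_0}\cdots N_j$, and let $\cP$ be the set of primes
dividing a member of some $\cA_j$.  The sequence is \emph{regular} if
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\cA_j\subset[N_j,(1+j^{-2})N_j]$, and members of different sets are
coprime;
\item $|\cA_j|\ge N_j^{1-\kappa}$;
\item $\#\{n\in\cA_j:d\mid n\}\le d^{\kappa-1}|\cA_j|$ for every $d\ge1$;
\item $\log N_{j+1}=o(\log Y_j)$ as $j\to\infty$;
\item $\min\cP>1000$, and $|\cP\cap[1,X]|=o(X/(\log X)^6)$ as $X\to\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}[Product-set theorem]\label{thm:product}
For every regular sequence there is a constant $W$ with the following property.
For all large $k$ there are positive integers $u_1,u_2,u_3\le2W$ satisfying
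\eqref{eq:coeff}, with $6u_1u_2u_3$ squarefree and divisible by no prime of
$\cP$, such that \eqref{eq:linear} has at least
\[
 \frac{|\cA|^3}{4WY_k}
\]
solutions in the product set $\cA=\cA_{j_0}\cdots\cA_k$.
\end{theorem}

We quote two deep results.  One is the theorem of Green, Tao and Ziegler on
linear forms in primes \cite{GreenTao,GreenTaoMobius,GreenTaoZiegler}, needed
only for fixed systems (Proposition~\ref{prop:GT}).  The other is Hughes's
comparison theorem for multiplicative functions at shifted primes
\cite[Theorem~3]{Hughes} (Proposition~\ref{prop:hughes}).  It is taken from a
recent preprint, whose author reports a Lean verification relative to standard
results, and we use it only to produce primes $p$ with $p+s$ smooth.  For the
statement $S(x)=x^{2-o(1)}$ it can be replaced by OpenAI's theorem on smooth
values of $p-1$ \cite{OpenAI}, as adapted to $p+1$ by S.~Li and Zhuang
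\cite{LiZhuang}; see Remark~\ref{rem:weak}.  Theorems~\ref{thm:upper}
and~\ref{thm:product} depend on none of these preprints.

The bound of \cite{Li} is the best earlier lower bound for $S(x)$ known to us.
From that paper we take the use of a skew-symmetric ruling to find prime points
on a split quadric.  There the points give the solutions themselves, whereas
here they give only the coefficients $u_i$.  The passage from smooth shifted
primes to large fibres is due to Erd\H{o}s \cite{Erdos} and Pomerance
\cite{Pomerance}.  It was applied to coprime solutions of $\sigma(a)=\sigma(b)$
in \cite{PollackPomerance,LiZhuang}, and we remove common factors as those
papers do.  Section~\ref{sec:fourier} is close in spirit to Harper's work on
$a+b=c$ in smooth numbers \cite{Harper}, where factorability also yields sharp
moment bounds.  For smooth numbers, however, the major arcs can be evaluated,
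and for our sets they cannot.  Theorem~\ref{thm:upper} is analogous to the
separation of structured from sporadic solutions of $\varphi(n)=\varphi(n+k)$
by Graham, Holt and Pomerance \cite{GHP}.

The letters $p$ and $\ell$ denote primes, and $P^+(n)$, $P^-(n)$ are the largest
and least prime factors of $n$.  We write $e(t)=e^{2\pi it}$, $\|t\|$ for the
distance from $t$ to $\Z$, and $\den\xi$ for the reduced denominator of
$\xi\in\Q/\Z$.  In Sections~\ref{sec:fourier}--\ref{sec:count}, implied
constants may depend on the regular sequence but never on $k$.  The parameters
there are fixed in the order
\[
 (\cA_j)\longrightarrow T\longrightarrow Q,\mathcal D,\rho
 \longrightarrow W\longrightarrow k.
\]

\section{Smooth shifted primes}\label{sec:smooth}

Put $\Lambda_w(n)=\prod_{\ell\le w}\frac{\ell}{\ell-1}\1_{\ell\nmid n}$.  The
following is \cite[Theorem~3]{Hughes} with $\mathfrak a=1$, $\nu=s$ and
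$\eta=1/6$.

\begin{proposition}[Hughes's comparison theorem]\label{prop:hughes}
There is an absolute $B_0>0$ such that, for $s=\pm1$, for
$(\log y)^{B_0}<w<\exp(\sqrt{\log y})$, and for every multiplicative function
$g$ with $|g|\le1$,
\[
 \sum_{p\le y}(\log p)g(p+s)=\sum_{n\le y}\Lambda_w(n)g(n+s)
 +O\bigl(y(\log y)^{-1/3}\bigr).
\]
A term with $n+s=0$ is omitted.  The implied constant is absolute, so $g$ may
depend on $y$.
\end{proposition}

Shunia \cite[Section~3]{Shunia} uses this to find smooth values of $p-1$ with a
fixed smoothness exponent.  We let the exponent vary.

\begin{lemma}[Supply of primes]\label{lem:smooth}
Let $y$ be large, and let $r\ge2$ be an integer with
$(10r^2)^r\le(\log y)^{1/4}$.  Then at least $y/(\log y)^2$ primes $p\le y$
satisfy $P^+(p+s)\le y^{1/r}$.
\end{lemma}

\begin{proof}
Put $z=y^{1/r}$ and $w=(\log y)^{B_0+1}$, and let $g$ be the indicator of the
integers with $P^+(n)\le z$.  Let $\mathcal L$ be the set of primes in
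$(z^{1-1/(2r)},z^{1-1/(4r)}]$.  As $r\le\log_2y$, these primes exceed $w$, and
Mertens's theorem gives
\[
 \sum_{\ell\in\mathcal L}\frac1\ell
 \ge\frac1{4r}-O\Bigl(\frac r{\log y}\Bigr)\ge\frac1{5r}.
\]
If $m=\ell_1\cdots\ell_r$ with every $\ell_i\in\mathcal L$, then
$y^{1/(4r)}\le y/m<z$.  Hence $g(mn)=1$ for all $n\le y/(2m)$.  Moreover
$\log(y/m)/\log w\to\infty$ uniformly, so the fundamental lemma of the sieve
gives
\[
 \sum_{n\le y/(2m)}\Lambda_w(mn-s)=(1+o(1))\frac y{2m}.
\]
An integer up to $y$ has at most $2r$ prime factors in $\mathcal L$, so it
equals $mn$ for at most $(2r)^r$ tuples $(\ell_1,\dots,\ell_r,n)$.  Therefore
\[
 \sum_{n\le y}\Lambda_w(n)g(n+s)\ge\frac y3(10r^2)^{-r}
 \ge\frac y{3(\log y)^{1/4}}.
\]
This dominates the error term in Proposition~\ref{prop:hughes}.  Dividing by
$\log y$ finishes the proof.
\end{proof}

For large integers $j$ put
\begin{equation}
 r_j=\Bigl\lfloor\frac{\log_2j}{10\log_3j}\Bigr\rfloor.\label{eq:rj}
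\end{equation}
This sequence is eventually nondecreasing and tends to infinity, and
$r_j\le\log j$.  Since $(10r_j^2)^{r_j}\le(\log j)^{1/5}$,
Lemma~\ref{lem:smooth} applies with $y=j^{r_j}$.  For large $j$ it gives
\begin{equation}
 \#\{p\le j^{r_j}:P^+(p+s)\le j\}\ge j^{r_j-1}.\label{eq:supply}
\end{equation}

\section{A regular sequence of fibres}\label{sec:fibres}

\begin{proposition}[Regular fibres]\label{prop:fibres}
There is a regular sequence such that $f$ is constant on each $\cA_j$ and
\begin{equation}
 \log N_j=(r_j+O(1))j\log j,\qquad
 \log|\cA_j|=(r_j+O(1))j\log j.\label{eq:sizes}
\end{equation}
\end{proposition}

\begin{proof}
Let $j_0$ be large.  For $j=j_0,j_0+1,\dots$ in turn, choose a set $\cP_j$ of
$j^{r_j-4}$ primes counted in \eqref{eq:supply}, all greater than $j^{r_j-2}$
and none chosen before.  This is possible because at most $j^{r_j-2}+j^{r_j-3}$
primes are forbidden.

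Fix $j$ and put $Z=j^{jr_j}$.  There are at least $(|\cP_j|/j)^j=Zj^{-5j}$
products of $j$ distinct primes of $\cP_j$, all at most $Z$.  The value of $f$
at such a product is at most $2^jZ\le e^{j^2}$ and has no prime factor above
$j$.  So there are at most $(2j^2)^{\pi(j)}=e^{O(j)}$ possible values.  Also
$[1,Z]$ is covered by $O(j^4)$ intervals of the form $[N,(1+j^{-2})N]$.  Hence
one such interval contains a set $\cB$ of these products on which $f$ is
constant, with
\[
 |\cB|\ge Zj^{-6j}.
\]

To obtain (R3) we pass to a maximal link, as is done for spread set systems
(see \cite{ALWZ}).  Put $\cB_m=\{n/m:n\in\cB,\ m\mid n\}$, choose $m\ge1$ to
maximize $m^{1-\kappa}|\cB_m|$, and let $\cA_j=\cB_m$.  The members of $\cB$
are squarefree, so $f$ is constant on $\cA_j$.  Maximality gives
\[
 \#\{n\in\cA_j:d\mid n\}=|\cB_{md}|\le d^{\kappa-1}|\cA_j|,
\]
which is (R3).  It also gives $|\cB|\le m^{1-\kappa}|\cB_m|\le Zm^{-\kappa}$.
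Thus $m\le j^{6j/\kappa}$, and
\[
 Zj^{-6j(1+1/\kappa)}\le|\cB|/m\le|\cA_j|\le2N_j\le2Z.
\]
This proves \eqref{eq:sizes}, with constants independent of $j_0$.

Property (R1) holds by construction.  Since $r_j\to\infty$, (R2) follows from
\eqref{eq:sizes} once $j_0$ is large.  For (R4), note that
$\log N_{j+1}\ll j(\log j)^2$ and $\log Y_j\gg j^2$ as $j\to\infty$.  For (R5),
given a large $X$, let $J$ be the largest index with $J^{r_J-2}<X$.  Then
\[
 |\cP\cap[1,X]|\le\sum_{j\le J}|\cP_j|\le J^{r_J-3}<X/J,
\]
while $\log X\le r_{J+1}\log(J+1)\ll(\log J)^2$.
\end{proof}

\section{Exponential sums over the product set}\label{sec:fourier}

From here to the end of Section~\ref{sec:count}, $(\cA_j)$ is any regular
sequence, $k$ is large, $Y=Y_k$ and $\cA=\cA_{j_0}\cdots\cA_k$.  Choose
$n_j\in\cA_j$ uniformly and independently.  For a set $J$ of indices put
$n_J=\prod_{j\in J}n_j$ and $N_J=\prod_{j\in J}N_j$.  By (R1)--(R3), $n_J$ is
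uniformly distributed on a set of at least $N_J^{1-\kappa}$ integers, and
\begin{equation}
 N_J\le n_J\le1.01N_J,\qquad
 \Pr(d\mid n_J)\le d^{\kappa-1}\quad(d\ge1).\label{eq:subproduct}
\end{equation}
For the last inequality, factor $d$ according to the disjoint prime supports of
the $\cA_j$.  By (R4), for every large $Z\le Y$ there is an index $i\le k$ with
\begin{equation}
 Z\le Y_i\le Z^{1.1}.\label{eq:scale}
\end{equation}
Define
\[
 F_i(\alpha)=\E\,e(\alpha n_{j_0}\cdots n_i),\qquad F=F_k.
\]
For $i\le k$ we then have
\begin{equation}
 F(\alpha)=\E\,F_i(\alpha B),\qquad
 B=n_{i+1}\cdots n_k\in[Y/Y_i,\,1.01Y/Y_i].\label{eq:split}
\end{equation}
This identity lets us study each frequency at a scale adapted to its
denominator.  Finally put
\[
 \fM(R;M)=\{\alpha\in\R/\Z:\|q\alpha\|\le R/M\text{ for some integer }
 1\le q\le R\}.
\]

\begin{lemma}[Bilinear bound]\label{lem:bilinear}
Let $M=Y_i$ be large and $1\le R\le M^{1/3}$.  If $\alpha\notin\fM(R;M)$, then
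$|F_i(\alpha)|\ll M^{2\kappa}R^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, the product $n_{j_0}\cdots n_i$ splits into two independent
factors, of sizes at most $2M_1$ and $2M_2$, where $M_1M_2=M$ and
$M_1,M_2\le M^{0.55}$.  Dirichlet's theorem gives a reduced fraction $a/q$ with
$q\le M/R$ and $|q\alpha-a|\le R/M\le1/q$.  By hypothesis $q>R$.  Vinogradov's
bilinear estimate \cite[Chapter~13]{IK} states that, for coefficients bounded
by $1$,
\[
 \sum_{m\le2M_1}\sum_{n\le2M_2}a_mb_ne(\alpha mn)
 \ll M^{1/2}\Bigl(\frac Mq+M_1+M_2+q\Bigr)^{1/2}(\log M)^2.
\]
The right side is $O(MR^{-1/2}(\log M)^2)$.  Divide by the number of products,
which is at least $M^{1-\kappa}$.
\end{proof}

\begin{lemma}[Decay at every scale]\label{lem:decay}
If $1\le R\le Y^{1/4}$ and $\alpha\notin\fM(R;Y)$, then
$|F(\alpha)|\ll R^{-1/5}$.
\end{lemma}

\begin{proof}
We may suppose that $R$ is large.  If $\alpha\notin\fM(Y^{1/5};Y)$, then
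Lemma~\ref{lem:bilinear} gives $|F(\alpha)|\ll Y^{2\kappa-1/10}$, which is
enough.  Otherwise, after doubling $R$ some number of times, we may assume that
$R\le Y^{1/5}$ and $\alpha\in\fM(2R;Y)\setminus\fM(R;Y)$.  Then
$\alpha=a/q+\beta$ with $(a,q)=1$ and
\begin{equation}
 R<\max(q,\,q|\beta|Y)\le2R.\label{eq:shell}
\end{equation}
Choose $M=Y_i\in[R^4,R^5]$, use \eqref{eq:split}, and put $d=(B,q)$.  By
\eqref{eq:subproduct} and the divisor bound,
\[
 \Pr(d>R^{1/2})\le\sum_{d'\mid q,\ d'>R^{1/2}}(d')^{\kappa-1}\ll R^{-1/5}.
\]

Suppose that $d\le R^{1/2}$.  We claim that $\alpha B\notin\fM(R^{1/2};M)$.
Write $\alpha B=a'/q'+\beta B$, where $q'=q/d$ and $(a',q')=1$.  If the claim
fails, there is a reduced fraction $a''/q''$ with $q''\le R^{1/2}$ and
$|q''\alpha B-a''|\le R^{1/2}/M$.  Then
\[
 |a'q''-a''q'|\le\frac{q'R^{1/2}}M+q'q''|\beta|B\le\frac{5R^{3/2}}M<1,
\]
so $a''/q''=a'/q'$.  It follows that $q=dq'\le R$ and
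$q|\beta|Y\le dq'|\beta|BM\le R$, contrary to \eqref{eq:shell}.  This proves
the claim.  Lemma~\ref{lem:bilinear} now gives
$|F_i(\alpha B)|\ll R^{10\kappa-1/4}\le R^{-1/5}$.
\end{proof}

For $\xi\in\Q/\Z$ and $t\in\R$ put
\[
 \Phi(\xi,t)=F(\xi+t/Y),\qquad H(\xi,t)=\max(\den\xi,|t|).
\]

\begin{lemma}[Mean square near rationals]\label{lem:meansquare}
For $1\le R\le Y^{1/4}$ and every real $t$,
\begin{equation}
 \sum_{\den\xi\le R}\ \sum_{n\in\Z,\,|n|\le R}|\Phi(\xi,t+n)|^2\ll R^{8\kappa}.
 \label{eq:L2discrete}
\end{equation}
Consequently
\begin{equation}
 \sum_{\den\xi\le R}\int_{-R}^R|\Phi(\xi,t)|^2\,dt\ll R^{8\kappa}.
 \label{eq:L2}
\end{equation}
\end{lemma}

\begin{proof}
Again we may suppose that $R$ is large, and we choose $M=Y_i\in[R^4,R^5]$.  Let
$q=\den\xi$ and $\alpha=\xi+(t+n)/Y$.  Split \eqref{eq:split} according to the
value of $(B,q)$.  Cauchy's inequality, the divisor bound and
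\eqref{eq:subproduct} give
\begin{equation}
 |F(\alpha)|^2\ll R^\kappa\sum_{d\mid q}d^{\kappa-1}\,
 \E\bigl[\1_{(B,q)=d}|F_i(\alpha B)|^2\bigr].\label{eq:CS}
\end{equation}
Fix $d\le R$ and a value of $B$ divisible by $d$.  On the fractions $\xi=a/q$
with $(B,q)=d$, the map $\xi\mapsto B\xi$ is at most $d$-to-one.  Indeed the
image has denominator $q/d$, so it determines $q$ and then $a$ modulo $q/d$.

The points $\xi'+(t+n)B/Y$ with $\den\xi'\le R$ and $|n|\le R$ are
$1/M$-separated modulo $1$, because $1/M\le B/Y\le1.01/M$ and $M\ge R^4$.  By
the large sieve inequality \cite[Theorem~7.7]{IK}, the sum of $|F_i|^2$ over
these points is $O(M\cdot M^{\kappa-1})=O(R^{5\kappa})$.  Now sum \eqref{eq:CS}
over $\xi$ and $n$, and use $\Pr(d\mid B)\le d^{\kappa-1}$ a second time.  The
left side of \eqref{eq:L2discrete} is
\[
 \ll R^\kappa\sum_{d\le R}d^{\kappa-1}\cdot d^{\kappa-1}\cdot d\cdot
 R^{5\kappa}\ll R^{8\kappa}.
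\]
Integrating over $-1\le t\le1$ gives \eqref{eq:L2}.
\end{proof}

Let $\fB(R)=\{\xi+t/Y:H(\xi,t)\le R\}\subset\R/\Z$.  This set contains
$\fM(R;Y)$.

\begin{corollary}[Third moment and its tail]\label{cor:third}
For $1\le R\le Y^{1/5}$,
\begin{equation}
 \sum_\xi\int_{R\le H(\xi,t)\le Y^{1/5}}|\Phi(\xi,t)|^3\,dt\ll R^{-1/6},
 \label{eq:L3}
\end{equation}
and
\begin{equation}
 \int_{(\R/\Z)\setminus\fB(R)}|F|^3\ll\frac{R^{-1/6}}Y,\qquad
 \int_{\R/\Z}|F|^3\ll\frac1Y.\label{eq:L3circle}
\end{equation}
\end{corollary}

\begin{proof}
Let $2\le H=H(\xi,t)\le Y^{1/5}$.  Then $\xi+t/Y\notin\fM(H/2;Y)$.  For
otherwise the approximating fraction would lie within $2H/Y<H^{-2}$ of $\xi$,
and so would equal $\xi$, giving $\max(\den\xi,|t|)\le H/2$.  Hence
$|\Phi(\xi,t)|\ll H^{-1/5}$ by Lemma~\ref{lem:decay}, and this bound is trivial
for $H<2$.  Combining it with \eqref{eq:L2} on dyadic ranges of $H$ proves
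\eqref{eq:L3}.

Outside $\fB(Y^{1/5})$ we have $|F|\ll Y^{-1/25}$, and Parseval's identity gives
$\int|F|^2\le Y^{\kappa-1}$.  That region therefore contributes
$O(Y^{-1-1/30})$ to $\int|F|^3$.  Together with \eqref{eq:L3} this proves the
first bound in \eqref{eq:L3circle}.  The second follows on taking $R=1$, as
$\fB(1)$ has measure $2/Y$.
\end{proof}

\section{Coefficient triples from a split quadric}\label{sec:quadric}

We use the following form of the main theorem of \cite{GreenTao}, which is
unconditional by \cite{GreenTaoMobius,GreenTaoZiegler}.

\begin{proposition}[Linear forms in primes]\label{prop:GT}
Let $\psi_1,\dots,\psi_m:\Z^d\to\Z$ be fixed affine forms with pairwise
nonproportional linear parts.  Let $\mathcal K\subset\R^d$ be a fixed convex
body on whose interior all the linear parts are positive.  Put
\[
 \beta_\ell=(1-1/\ell)^{-m}\ell^{-d}\,
 \#\{n\bmod\ell:\ell\nmid\psi_1(n)\cdots\psi_m(n)\},
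\]
and suppose that every $\beta_\ell$ is positive.  Then $\prod_\ell\beta_\ell$
converges to a positive number, and the number of $n\in X\mathcal K\cap\Z^d$ at
which all the forms are prime is asymptotic to
$\Vol(\mathcal K)X^d(\log X)^{-m}\prod_\ell\beta_\ell$.
\end{proposition}

Put $(c_1,c_2,c_3)=(1,\,2+s,\,-3-s)$.  For $u_i$ coprime to $6$, equation
\eqref{eq:coeff} says that $\sum c_if(u_i)=0$.  We show that this relation
places no constraint on the reduced residue classes of the $u_i$.

\begin{lemma}[Prescribing the coefficients]\label{lem:coeff}
Fix $Q\ge1$, units $\gamma_1,\gamma_2,\gamma_3$ modulo $Q$, positive rationals
$\tau_1,\tau_2,\tau_3$ with $\sum c_i\tau_i=0$, and $\rho>0$.  For all large
$W$ there is a nonempty family of sextuples $(p_1,p_1',p_2,p_2',p_3,p_3')$ of
distinct primes, greater than $3$ and outside $\cP$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
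\item the products $u_i=p_ip_i'$ satisfy \eqref{eq:coeff},
$u_i\equiv\gamma_i\pmod Q$ and $|u_i/W-\tau_i|\le\rho$;
\item any given prime occurs in a proportion $O(W^{-1/2}(\log W)^6)$ of the
family.
\end{enumerate}
The implied constant may depend on $Q,\gamma,\tau,\rho$.
\end{lemma}

\begin{proof}
Choose positive integers $m_i'\equiv s(1-\gamma_i)\pmod Q$.  Then choose a
positive integer $D$ such that each $m_i=D\tau_i/m_i'$ is an integer multiple of
$Q$.  The nonzero integers $b_i=c_im_im_i'=Dc_i\tau_i$ have sum zero.  So there
are nonzero integers $\theta_1,\theta_2,\theta_3$ with
\[
 b_1=\theta_2-\theta_3,\qquad b_2=\theta_3-\theta_1,\qquad
 b_3=\theta_1-\theta_2.
\]
For $y\in\R^3$ define
\[
 z_1=\frac{\theta_2y_3-\theta_3y_2}{b_1},\qquad
 z_2=\frac{\theta_3y_1-\theta_1y_3}{b_2},\qquad
 z_3=\frac{\theta_1y_2-\theta_2y_1}{b_3}.
\]
Each $z_i$ equals $1$ at $y^*=(1,1,1)$, and skew-symmetry gives
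\begin{equation}
 b_1y_1z_1+b_2y_2z_2+b_3y_3z_3=0.\label{eq:quadric}
\end{equation}
Let $\Gamma$ be the lattice of $y\in\Z^3$ at which every $z_i$ is an integer.
It has rank three and contains $y^*$.  On the coset $y^*+Q\Gamma$ consider the
six integer-valued affine forms
\[
 p_i=m_iy_i-s,\qquad p_i'=m_i'z_i-s\qquad(1\le i\le3).
\]
Their linear parts involve six different sets of the variables $y_i$, so they
are pairwise nonproportional.

On the coset, $p_i\equiv-s$ and $p_i'\equiv-s\gamma_i\pmod Q$.  Hence
$p_ip_i'\equiv\gamma_i$, and $\beta_\ell>0$ for $\ell\mid Q$.  If $\ell\nmid Q$,
take $y=ny^*$ with $n\equiv1\pmod Q$ and $\ell\mid n$.  All six forms are then
congruent to $-s$ modulo $\ell$, so again $\beta_\ell>0$.

Put $X=(W/D)^{1/2}$, and let $\mathcal K$ be a small fixed cube centred at
$y^*$.  Apply Proposition~\ref{prop:GT} in a basis of $Q\Gamma$.  It gives
$\gg X^3/(\log X)^6$ points $y$ of the coset with $y-y^*\in X\mathcal K$ at
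which all six forms are prime.  These primes are $\asymp X$, and
$p_ip_i'=D\tau_iy_iz_i+O(X)$.  So $|u_i/W-\tau_i|\le\rho$ if the cube is small
enough and $W$ is large.

A given form takes a given value at $O(X^2)$ of the points, and two of the
forms agree at $O(X^2)$ of them.  By (R5), we may therefore discard all points
with a repeated prime or a prime in $\cP$ and still keep $\gg X^3/(\log X)^6$.
This gives (ii).  At the remaining points $f(u_i)=m_im_i'y_iz_i$, so
\eqref{eq:quadric} is \eqref{eq:coeff}.
\end{proof}

\section{Local densities on average}\label{sec:local}

Let $T\ge10$ be an integer and put $Q=T!$.  We use the Fej\'er kernel
\[
 \Psi(v)=\int_{-T^2}^{T^2}\Bigl(1-\frac{|t|}{T^2}\Bigr)e(tv)\,dt
 =\Bigl(\frac{\sin\pi T^2v}{\pi Tv}\Bigr)^2\ge0.
\]
It has integral $1$, and $\int_{|v|>1/10}\Psi\le20/(\pi T)^2<0.03$.  Let
$A_1,A_2,A_3$ be independent uniform elements of $\cA$.  For
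$\gamma\in((\Z/Q\Z)^\times)^3$ and $\tau\in\R^3$ define
\[
 \mathfrak J(\gamma,\tau)=\E\Bigl[Q\,
 \1_{Q\mid\gamma_1A_1+2\gamma_2A_2-3\gamma_3A_3}\,
 \Psi\Bigl(\frac{\tau_1A_1+2\tau_2A_2-3\tau_3A_3}Y\Bigr)\Bigr].
\]
This plays the part of the singular series times the singular integral.  We
cannot evaluate it at any one point, but we can bound its average.

\begin{lemma}[A favourable choice of coefficients]\label{lem:local}
There are a number $\rho\in(0,1/10]$ and a finite set $\mathcal D$ of pairs
$(\gamma,\tau)$, depending only on $T$ and $s$, with the following properties.
Each $\tau$ is a rational point of $[1/2,3/2]^2\times\{1\}$ with
$\sum c_i\tau_i=0$.  For every $k$, some $(\gamma,\tau)\in\mathcal D$ satisfies
\[
 \mathfrak J(\gamma,\tau')\ge\tfrac12
 \qquad\text{whenever }\max_i|\tau_i'-\tau_i|\le\rho.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:subproduct} and (R5), the $A_i$ are coprime to $6$, and they are
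pairwise coprime with probability at least
$1-3\sum_{n>1000}n^{2\kappa-2}>1/2$.  Fix such a triple.  Then
$A_1,2A_2,3A_3$ are pairwise coprime.

First average the factor $Q\1_{Q\mid\gamma_1A_1+2\gamma_2A_2-3\gamma_3A_3}$
over $\gamma$.  The average is a product over the primes $\ell\mid Q$.  Some
coefficient is a unit at $\ell$, so the factor at $\ell$ is $\ell$ times the
probability that the congruence holds modulo $\ell$.  This factor is
$\ell/(\ell-1)$ if $\ell\mid6A_1A_2A_3$, and $1-(\ell-1)^{-2}$ otherwise.  The
average is thus at least
\[
 2\prod_{n\ge2}(1-n^{-2})=1.
\]

Next let $\tau(y)=(1+(2+s)y,\,1-y,\,1)$ for $|y|\le1/6$, so that
$\sum c_i\tau_i(y)=0$.  The argument of $\Psi$ is $v_0+v_1y$, where
\[
 v_0=\frac{A_1+2A_2-3A_3}Y,\qquad v_1=\frac{(2+s)A_1-2A_2}Y.
\]
Since $A_i\in[Y,1.01Y]$, we have $|v_0|\le0.03$ and $0.98\le|v_1|\le1.03$.  The
argument therefore covers $[-1/10,1/10]$ as $y$ varies, and the average of
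$\Psi$ over $y$ is at least $3\cdot0.97/1.03>2$.

All other triples contribute nonnegatively.  Hence
$\mathfrak J(\gamma,\tau(y))\ge1$ for some $\gamma$ and $y$.  Finally,
$\mathfrak J$ is Lipschitz in $\tau$ with a constant depending only on $T$.  So
we may let $\mathcal D$ consist of all $(\gamma,\tau(y))$ with $y$ in a fine
enough rational grid, and take $\rho$ small.
\end{proof}

\section{Counting solutions in the product set}\label{sec:count}

Frequencies whose denominators share a prime with the coefficients need one
more inequality.

\begin{lemma}[Loomis--Whitney on $\Q/\Z$]\label{lem:LW}
Let $a_1,a_2,a_3$ be pairwise coprime nonzero integers, and let
$g_1,g_2,g_3\ge0$ be finitely supported functions on $\Q/\Z$.  Then
\[
 \sum_\xi g_1(a_1\xi)g_2(a_2\xi)g_3(a_3\xi)\le\|g_1\|_2\|g_2\|_2\|g_3\|_2.
\]
\end{lemma}

\begin{proof}
Partition the primes into three classes, the $i$th containing the prime factors
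of $a_i$.  Each $\xi$ is uniquely $\xi_1+\xi_2+\xi_3$, where $\den\xi_i$ is
composed of primes of the $i$th class.  The element $a_1\xi$ determines $\xi_2$
and $\xi_3$.  Hence $\tilde g_1(\xi_2,\xi_3)=\max_{\xi_1}g_1(a_1\xi)$ satisfies
$\|\tilde g_1\|_2\le\|g_1\|_2$.  Define $\tilde g_2,\tilde g_3$ in the same way.
Two applications of Cauchy's inequality, as in \cite{LW}, give
\[
 \sum_{\xi_1,\xi_2,\xi_3}\tilde g_1(\xi_2,\xi_3)\tilde g_2(\xi_1,\xi_3)
 \tilde g_3(\xi_1,\xi_2)\le\|\tilde g_1\|_2\|\tilde g_2\|_2\|\tilde g_3\|_2.
 \qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:product}.  Let $T$ be a large constant, and take
$Q,\mathcal D,\rho$ from Section~\ref{sec:local}.  Let $W$ be large in terms of
these.  In particular $W>Q$, and Lemma~\ref{lem:coeff} applies to every member
of $\mathcal D$.  Put $R=W^{38}$, and let $k$ be so large that $4R\le Y^{1/5}$.

Choose $(\gamma,\tau)\in\mathcal D$ by Lemma~\ref{lem:local}, and consider the
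corresponding family from Lemma~\ref{lem:coeff}.  For a sextuple in this family
put
\[
 (a_1,a_2,a_3)=(u_1,2u_2,-3u_3),\qquad\lambda_i=a_i/W.
\]
The $a_i$ are pairwise coprime, $u_i\le2W$, and $1/4\le|\lambda_i|\le4$.  The
number of solutions of \eqref{eq:linear} is $|\cA|^3I$, where
\[
 I=\int_{\R/\Z}F(a_1\alpha)F(a_2\alpha)F(a_3\alpha)\,d\alpha.
\]
We must find a sextuple with $WYI\ge1/4$.  Except where stated, implied
constants below depend only on the regular sequence.

\subsection{The minor arcs}

Multiplication by $a_i$ preserves measure on $\R/\Z$.  By H\"older's inequality
and \eqref{eq:L3circle}, the integral of $\prod_i|F(a_i\alpha)|$ over the set
where $a_1\alpha\notin\fB(W^{36})$ is $O(W^{-2}Y^{-1})$.  Every other $\alpha$
has the form $\xi+t/(WY)$ with $\den\xi\le4W^{37}$ and $|t|\le4W^{36}$, so that
$H(\xi,t)\le R$.  Distinct pairs $(\xi,t)$ with $H\le R$ give distinct $\alpha$.
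Therefore
\begin{equation}
 WYI=\sum_{\den\xi\le R}\int_{-R}^RG(\xi,t)\,dt+O(W^{-1}),\qquad
 G(\xi,t)=\prod_{i=1}^3\Phi(a_i\xi,\lambda_it).\label{eq:major}
\end{equation}
Write the main term as $\Sigma_0+\Sigma_1$, where $\Sigma_0$ is taken over the
$\xi$ with $(\den\xi,u_1u_2u_3)=1$ and $\Sigma_1$ over the rest.

\subsection{Denominators sharing a prime with the coefficients}

For a prime $\ell$ put
\[
 V(\ell)=\sum_{\substack{\den\xi\le R\\\ell\mid\den\xi}}
 \int_{-4R}^{4R}|\Phi(\xi,t)|^2\,dt.
\]
This does not depend on the sextuple, and \eqref{eq:L2} gives
$\sum_\ell V(\ell)\ll R^{8\kappa}\log R$.

Suppose that $\ell\mid u_i$ and $\ell\mid\den\xi$.  Then $\ell\mid\den(a_j\xi)$
for both $j\ne i$.  For fixed $t$, apply Lemma~\ref{lem:LW} to the functions
$|\Phi(\cdot,\lambda_jt)|$, restricted to denominators at most $R$ and, for
$j\ne i$, to denominators divisible by $\ell$.  The $i$th norm is
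$O(R^{4\kappa})$ by \eqref{eq:L2discrete}.  By Cauchy's inequality, the product
of the other two norms has integral at most $4V(\ell)$ over $|t|\le R$.  Thus
\[
 |\Sigma_1|\ll R^{4\kappa}\sum_{\ell\mid u_1u_2u_3}V(\ell).
\]
By Lemma~\ref{lem:coeff}(ii), the mean of $|\Sigma_1|$ over the family is
\[
 \ll_TR^{12\kappa}W^{-1/2}(\log W)^7=W^{456\kappa-1/2}(\log W)^7.
\]
As $456\kappa<1/20$ and $W$ is large in terms of $T$, we may fix a sextuple with
\begin{equation}
 |\Sigma_1|\le W^{-1/3}.\label{eq:Sigma1}
\end{equation}

\subsection{Denominators coprime to the coefficients}

On the $\xi$ occurring in $\Sigma_0$, the map $\xi\mapsto a_i\xi$ is at most
three-to-one, and
\[
 \tfrac14H(\xi,t)\le H(a_i\xi,\lambda_it)\le4H(\xi,t).
\]
H\"older's inequality and \eqref{eq:L3} therefore give, for $1\le Z\le R$,
\begin{equation}
 \sum_{(\den\xi,u_1u_2u_3)=1}\int_{Z\le H(\xi,t)\le R}|G(\xi,t)|\,dt
 \ll Z^{-1/6}.\label{eq:tail}
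\end{equation}
It is essential that the constant here is independent of $T$ and $W$.

Consider the weight $\1_{Q\xi=0}\max(1-|t|/T^2,0)$, with values in $[0,1]$.  It
is supported in the range of $\Sigma_0$, because the $u_i$ are units modulo
$Q$.  It is at least $1-1/T$ when $H(\xi,t)\le T$.  By \eqref{eq:tail} with
$Z=1$ and with $Z=T$, inserting this weight changes $\Sigma_0$ by
$O(T^{-1/6})$.  On expanding $G$ as an expectation, we find that the weighted
sum is
\[
 \E\sum_{Q\xi=0}e\Bigl(\xi\sum_ia_iA_i\Bigr)
 \Psi\Bigl(\sum_i\frac{\lambda_iA_i}Y\Bigr)
 =\mathfrak J\bigl(\gamma,(u_1,u_2,u_3)/W\bigr)\ge\frac12.
\]
With \eqref{eq:major} and \eqref{eq:Sigma1}, this yields
\[
 WYI\ge\frac12-O(T^{-1/6})-O(W^{-1/3})\ge\frac14,
\]
provided that first $T$ and then $W$ are large enough.  Neither choice depends
on $k$, so Theorem~\ref{thm:product} follows.

\section{Friendly triples and the upper bound}\label{sec:upper}

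This section proves Theorem~\ref{thm:upper}.  Put
\[
 L=\log x,\qquad y=L^{20},\qquad z=x^{1/(\log L)^2},
\]
and call a set of pairs \emph{negligible} if it has $o(x^2/L^3)$ members.  Let
$\mathcal T$ be the set of triples $K=(K_1,K_2,K_3)=g(k_1,k_2,k_3)$ of positive
integers with $k_1,k_2,k_3$ pairwise coprime.  For $K\in\mathcal T$ write
\[
 P=K_1K_2K_3,\qquad
 \nu(K)=\frac gP\Bigl(\frac P{\varphi(P)}\Bigr)^3,\qquad
 \Delta(K)=\max_{i,j}|h(K_i)-h(K_j)|.
\]

\begin{lemma}[Friendly triples are summable]\label{lem:summable}
The sum of $\nu(K)$ over the friendly $K\in\mathcal T$ converges.
\end{lemma}

\begin{proof}
Take $\epsilon=1/10$.  We have
$\nu(K)\ll g^{3\epsilon-2}(k_1k_2k_3)^{\epsilon-1}$.  Wirsing's theorem
\cite{Wirsing} gives $\#\{n\le X:h(n)=\lambda\}\ll X^\epsilon$, uniformly in
$\lambda$.  Fix $g$ and the least of the $k_i$, say $k$.  By dyadic summation,
\[
 \sum_{k'\ge k,\ h(gk')=h(gk)}(k')^{\epsilon-1}\ll g^\epsilon k^{2\epsilon-1}.
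\]
The whole sum is thus $\ll\sum_{g,k}g^{5\epsilon-2}k^{5\epsilon-3}<\infty$.
\end{proof}

\begin{lemma}[Sieve bound]\label{lem:sieve}
Let $K\in\mathcal T$ with every $K_i\le z^{1/5}$, and let $z\le t\le x^{1/100}$.
Let $i\in\{1,2\}$, and let each of $d,d'$ be either $1$ or a prime in
$(t,x^{3/5}]$.  The number of solutions of
\[
 K_1m_1+K_2m_2=K_3m_3\le x,\qquad P^-(m_1m_2m_3)>t,\qquad
 d\mid m_i,\qquad d'\mid m_3
\]
in positive integers is $O(\nu(K)x^2/(dd'(\log t)^3))$.
\end{lemma}

\begin{proof}
By symmetry take $i=1$.  The point $(m_1/d,m_3/d')$ lies in a box with sides
$x/(K_1d)$ and $x/(K_3d')$, both at least $x^{1/3}$.  The integrality of $m_2$
restricts it to a lattice of index $k_2$.  For each prime $\ell\le t$ not
dividing $2P$, the point avoids three distinct lines through the origin modulo
$\ell$, which leaves a proportion $(1-1/\ell)(1-2/\ell)$.  Selberg's sieve with
moduli up to $t^2$ now gives the bound
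\[
 \ll\frac{x^2}{K_1K_3k_2dd'}\prod_{\ell\le t,\ \ell\nmid2P}(1-1/\ell)^3
 \ll\frac{\nu(K)x^2}{dd'(\log t)^3}.\qedhere
\]
\end{proof}

\subsection{Reduction to friendly smooth parts}

Let $(a,b)$ be counted by $S(x)$, and put $(n_1,n_2,n_3)=(a,b,a+b)$.  Write
$n(t)$ for the largest divisor of $n$ with no prime factor above $t$.  For
$t\ge2$ and $u\ge1$, the number of $n\le x$ with $n(t)>t^u$ is $O(xe^{-cu})$,
where $c>0$ is absolute \cite[Theorem~07]{HT}.  By this and trivial estimates,
after discarding a negligible set we may assume that, for each $i$,
\begin{gather}
 n_i\ge x/L^{10},\qquad(a,b)\le L^{10},\qquad
 \ell^2\nmid n_i\text{ for all }\ell>y,\label{eq:typical1}\\
 n_i(z^4)\le x^{1/20},\qquad n_i(y)\le z^{1/5}.\label{eq:typical2}
\end{gather}

Let $t=z$ or $t=z^4$, and put $K_i=n_i(t)$.  Then $K\in\mathcal T$ and
$g\le L^{10}$.  The conditions $K_i\mid n_i$ confine $(a,b)$ to a lattice of
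index $P/g$ which contains $P\Z^2$.  Cover the plane by squares of side $P$.
We see that, for $\delta\ge1/x$, a convex subset of $[0,x]^2$ of area
$O(\delta x^2)$ contains
\begin{equation}
 O(\delta x^2L^{10}/P+xL^{10})\label{eq:lattice}
\end{equation}
points of this lattice.  Summed over all the $K$ that occur, the second term
contributes only $O(x^{6/5})$, and we ignore it below.

Since $h(n_i)=h(K_i)+O(L^2/t)$, the equation $\sigma(a)+\sigma(b)=\sigma(a+b)$
gives
\[
 a\bigl(h(K_1)-h(K_3)\bigr)+b\bigl(h(K_2)-h(K_3)\bigr)=O(xL^2/t).
\]
If $\Delta(K)\ge t^{-1/2}$, this confines $(a,b)$ to a strip of area
$O(x^2L^2t^{-1/2})$.  Summing \eqref{eq:lattice} over $K$, with
$\sum1/P\ll L^3$, we get $O(x^2L^{15}t^{-1/2})$ pairs, which is negligible.  So
we may assume that
\begin{equation}
 \Delta\bigl(n_1(t),n_2(t),n_3(t)\bigr)<t^{-1/2}\qquad(t=z,\ z^4).
 \label{eq:close}
\end{equation}

Take $t=z^4$, and suppose that a prime $\ell\in(y,z]$ divides some $n_i$.  By
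\eqref{eq:typical1}, $K_i=\ell K'$ with $h(K_i)=h(K')(1+1/\ell)$.  Given $K'$
and the other two entries of $K$, \eqref{eq:close} confines $1/\ell$ to an
interval of length $2z^{-2}$.  This leaves at most three values of $\ell$, each
greater than $y$.  So \eqref{eq:lattice} with $\delta=1$ bounds the number of
such pairs by $O(x^2L^{13}/y)$, which is again negligible.

Now take $t=z$.  For the remaining pairs $K_i=n_i(y)\le z^{1/5}$.  A nonzero
difference $h(K_i)-h(K_j)$ has absolute value at least
$1/(K_iK_j)\ge z^{-2/5}$.  Hence \eqref{eq:close} forces $K$ to be friendly.

\subsection{The cofactors are prime}

Write $n_i=K_im_i$ and $p_i=P^-(m_i)$, so that $m_i\ge x^{9/10}$ and $p_i>z$.
As $K$ is friendly, the equation becomes
\begin{equation}
 n_1(h(m_1)-1)+n_2(h(m_2)-1)=n_3(h(m_3)-1).\label{eq:rough}
\end{equation}
We have $1/p_i\le h(m_i)-1\ll L/p_i$.  By \eqref{eq:typical1} and
\eqref{eq:rough}, the primes $p=\min(p_1,p_2)$ and $p_3$ are within a factor
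$L^{12}$ of each other.  If some $m_i$ is composite, both are therefore at most
$x^{3/5}$.  By Lemmas~\ref{lem:summable} and~\ref{lem:sieve} and Mertens's
theorem, the number of such pairs is
\[
 \ll\frac{x^2}{(\log z)^3}\sum_{p_3>z}\frac1{p_3}
 \sum_{L^{-12}\le p/p_3\le L^{12}}\frac1p
 \ll\frac{x^2\log L}{(\log z)^4}=\frac{x^2(\log L)^9}{L^4}.
\]
This is negligible, so we may assume that all three $m_i$ are prime.  Then
\eqref{eq:rough} says exactly that $K_1+K_2=K_3$.

Conversely, fix a friendly triple $K$ with $K_1+K_2=K_3$.  For large $x$, each
solution of $K_1p_1+K_2p_2=K_3p_3\le x$ in primes $p_i\ge x^{9/10}$ gives a
pair counted by $S(x)$, and this pair determines $K$ and the $p_i$.  Apply
Proposition~\ref{prop:GT} to the three coordinates on the lattice
$k_1m_1+k_2m_2=k_3m_3$.  The region contains $(1+o(1))x^2/(2g^2k_1k_2k_3)$
lattice points, of which $O(x^{19/10})$ have a coordinate below $x^{9/10}$.
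The local factor is $\ell/(\ell-1)$ if $\ell\mid k_1k_2k_3$, which includes
$\ell=2$, and is $1-(\ell-1)^{-2}$ otherwise.  So the number of pairs belonging
to $K$ is asymptotic to $x^2/L^3$ times the corresponding term of $\mathfrak c$.

By Lemma~\ref{lem:sieve} with $t=x^{1/100}$ and $d=d'=1$, the same number is
$O(\nu(K)x^2/L^3)$, uniformly for $K_i\le z^{1/5}$.  Lemma~\ref{lem:summable}
and dominated convergence allow us to sum over $K$.  This proves
Theorem~\ref{thm:upper}.

\section{Proof of the main theorem}

The upper bound in Theorem~\ref{thm:main} follows from Theorem~\ref{thm:upper}.
For the lower bound, apply Theorem~\ref{thm:product} to the sequence of
Proposition~\ref{prop:fibres}.  Given a large $x$, let $k$ be the largest index
with $7WY_k\le x$.  By (R1), $f$ is constant on $\cA=\cA_{j_0}\cdots\cA_k$.
Each solution of \eqref{eq:linear} therefore gives a different pair
\[
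 (a,b)=(u_1A_1,2u_2A_2),\qquad a+b=3u_3A_3\le x,
\]
with $f(a)+f(b)=f(a+b)$ and with each of $a,b,a+b$ squarefree.

By \eqref{eq:sizes} and the maximality of $k$,
\[
 \log Y_k=\log x+O(k(\log k)^2),\qquad
 \log|\cA|=\log Y_k+O(k^2\log k).
\]
The number of pairs obtained is thus at least
\[
 \frac{|\cA|^3}{4WY_k}\ge\frac{x^2}{\Theta},\qquad
 \Theta=\exp(C_1k^2\log k),
\]
for some constant $C_1>0$.

At most $x^2\sum_{g>4\Theta}g^{-2}\le x^2/(2\Theta)$ of these pairs have
$g=(a,b)>4\Theta$.  Divide each of the others by $g$.  Since $a,b,a+b$ are
squarefree, each of the three values of $f$ is divided by $f(g)$.  The new pair
is therefore a solution, and its entries and their sum are squarefree and
pairwise coprime.  Each new pair arises at most $4\Theta$ times.  We obtain at
least
\begin{equation}
 \frac{x^2}{8\Theta^2}=x^2\exp\bigl(-O(k^2\log k)\bigr)\label{eq:final}
\end{equation}
solutions with $ab(a+b)$ squarefree.

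Finally, \eqref{eq:rj} and \eqref{eq:sizes} give $\log x\asymp r_kk^2\log k$.
Hence $\log_2x\sim2\log k$ and $r_k\asymp\log_3x/\log_4x$, so that
\[
 k^2\log k\ll\frac{\log x\,\log_4x}{\log_3x}.
\]
Inserting this in \eqref{eq:final} completes the proof of
Theorem~\ref{thm:main}.

\begin{remark}[A weaker input gives the same exponent]\label{rem:weak}
Suppose only that, for each fixed $\delta>0$, there are $y^{1-o(1)}$ primes
$p\le y$ with $P^+(p+s)\le y^\delta$.  For $s=-1$ this follows from
\cite[Theorem~1.2]{OpenAI}, and \cite[Section~2]{LiZhuang} describes the changes
needed for $s=1$.  Then \eqref{eq:supply} holds for some nondecreasing sequence
of integers $r_j\le\log j$ tending to infinity.  The proofs of
Proposition~\ref{prop:fibres} and of \eqref{eq:final} use nothing more.  Since
$\log x\gg r_{\lfloor k/2\rfloor}k^2\log k$, the bound \eqref{eq:final} is still
$x^{2-o(1)}$.
\end{remark}

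\section{Conclusion}

The equation $\sigma(a)+\sigma(b)=\sigma(a+b)$ has $x^{2-o(1)}$ solutions with
$a+b\le x$, and so does the corresponding equation for $\varphi$.  The solutions
constructed here come from three dilates of a single fibre.  Factorization of
that fibre at every scale gives a third-moment bound with no loss, and the
freedom in the three dilations makes up for the lack of information on the
major arcs.

The exponent is thereby settled, but the exact order of magnitude is not.  We
have shown that $S(x)(\log x)^3/x^2$ tends to a finite limit, and that the limit
is positive precisely when some $K_1,K_2$ and $K_1+K_2$ have the same
abundancy.  We do not know whether this ever happens.

\end{document}
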